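# A short proof of the Makedonskyi–Petravchuk theorem, in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a Lie algebra of derivations of a field, of finite rank $k$. Makedonskyi and Petravchuk proved that if $L$ is nilpotent, then it has derived length at most $k$ and spans a finite-dimensional space over its field of constants. They also proved that if $L$ is solvable and the characteristic is zero, then $L$ has derived length at most $2k$. We prove these statements by elementary linear algebra. The proof does not use Lie's theorem, and it gives the bound $2k$ in every characteristic.

## 1. Introduction

Let $K\subseteq R$ be fields and let $L$ be a Lie $K$-subalgebra of $\operatorname{Der}_K R$. The *rank* of $L$ is $\dim_R RL$, and its *field of constants* is
$$F=\{r\in R : D(r)=0\text{ for all }D\in L\}.$$
This includes the setting of [MP], where $R$ is the fraction field of a $K$-domain $A$ and $L\subseteq R\operatorname{Der}_K A$. We write the derived series as $L^{(0)}=L$, $L^{(j+1)}=[L^{(j)},L^{(j)}]$, and the lower central series as $L^1=L$, $L^{j+1}=[L,L^j]$.

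**Theorem.** *Let $L\subseteq\operatorname{Der}_K R$ be a Lie subalgebra of finite rank $k$.*

* **(a)** *If $L$ is nilpotent, then $L^{(k)}=0$.*
* **(b)** *If $L$ is solvable, then $L^{(2k)}=0$.*
* **(c)** *If $L$ is nilpotent, then $\dim_F FL<\infty$. More precisely, $L^{c+1}=0$ implies $\dim_F FL\le k+k^2+\dots+k^c$.*
* **(d)** *If $L$ is solvable, $\operatorname{char}K=0$ and $\dim_F FL<\infty$, then $L^{(k+1)}=0$.*

### Previous results

Epstein and Thurston [ET, Theorem 1.1] proved that a connected solvable Lie group acting effectively on an $n$-manifold has derived length at most $n+1$, and at most $n$ if it is nilpotent. For Lie algebras of formal vector fields vanishing at $0\in\mathbb C^n$, the nilpotent bound $n$ is proved by Martelo and Scárdua [MS] and the solvable bound $2n$ by Martelo and Ribón [MR].

The general theorem is due to Makedonskyi and Petravchuk [MP, Corollary 1, Theorems 1 and 2]. They prove (a), (d) and the finiteness in (c). They prove (b) in characteristic zero and remark that it also holds in characteristic $p>k$. Their paper remains the reference for (b) in current work such as [CDR], and I know of no later, simpler proof.

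### What is new

The main contribution is the proof, which rests on two observations.

1. Parts (a) and (b) follow from one lemma on subalgebras of finite codimension in abstract Lie algebras. In the solvable case, the lemma's own induction hypothesis, applied to the stabilizer of a line, replaces Lie's theorem.
2. Part (c) follows directly from a bound on one centralizer. It needs no structure theory and is independent of (a).

As by-products, (b) loses its restriction on the characteristic and (c) gains an explicit bound. Part (d) is deduced from (a) as in [MP], and it is the only step that uses a cited result. Section 5 compares the proofs and credits the standard ingredients.

## 2. Subalgebras of finite codimension

**Lemma.** *Let $\mathfrak g$ be a Lie algebra, of any dimension, over any field $E$. Let $\mathfrak h$ be a subalgebra of finite codimension $k$.*

* **(i)** *If $\mathfrak g$ is nilpotent, then $\mathfrak g^{(k)}\subseteq\mathfrak h$.*
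* **(ii)** *If $\mathfrak g$ is solvable, then $\mathfrak g^{(2k)}\subseteq\mathfrak h$.*

*Proof.* We use induction on $k$, for all pairs $(\mathfrak g,\mathfrak h)$ at once. The case $k=0$ is trivial, so let $k\ge1$.

If a subalgebra $\mathfrak m$ lies strictly between $\mathfrak h$ and $\mathfrak g$, apply the induction hypothesis to $(\mathfrak g,\mathfrak m)$ and to $(\mathfrak m,\mathfrak h)$. The result follows because codimensions add and $(\mathfrak g^{(a)})^{(b)}=\mathfrak g^{(a+b)}$. So we may assume that $\mathfrak h$ is maximal. Then $\mathfrak g=\mathfrak h+I$ for every ideal $I\not\subseteq\mathfrak h$.

(i) Let $I$ be the last term of the lower central series of $\mathfrak g$ not contained in $\mathfrak h$. Then
$$\mathfrak g^{(k)}\subseteq[\mathfrak g,\mathfrak g]\subseteq[\mathfrak h,\mathfrak h]+[\mathfrak g,I]\subseteq\mathfrak h .$$

(ii) The algebra $\mathfrak h$ acts by brackets on the $k$-dimensional space $V=\mathfrak g/\mathfrak h$. For $0\ne v\in V$, the stabilizer
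$$\{x\in\mathfrak h : x\cdot v\in Ev\}$$
is a subalgebra of $\mathfrak h$. It is the kernel of a linear map $\mathfrak h\to V/Ev$, so its codimension in $\mathfrak h$ is at most $k-1$. By induction it contains $\mathfrak h^{(2k-2)}$.

If two operators both have $v$ as an eigenvector, their commutator kills $v$. Hence $\mathfrak n=\mathfrak h^{(2k-1)}$ kills every $v\in V$. In other words, $[\mathfrak n,\mathfrak g]\subseteq\mathfrak h$.

Let $I$ be the last term of the derived series of $\mathfrak g$ not contained in $\mathfrak h$. Since $I$ is an ideal and $\mathfrak g=\mathfrak h+I$, we have $\mathfrak g^{(2k-1)}\subseteq\mathfrak n+I$. Therefore
$$\mathfrak g^{(2k)}\subseteq[\mathfrak n+I,\mathfrak n+I]\subseteq[\mathfrak n,\mathfrak g]+[I,I]\subseteq\mathfrak h.\qquad\blacksquare$$

## 3. Proof of the Theorem

**Parts (a) and (b).** Let $\mathfrak g=R\otimes_K L$ be the ordinary extension of scalars, with the $R$-bilinear bracket
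$$[a\otimes X,\,b\otimes Y]=ab\otimes[X,Y].$$
This Lie algebra over $R$ is nilpotent if $L$ is, and solvable if $L$ is. The $R$-linear surjection
$$\pi:\mathfrak g\to RL,\qquad a\otimes X\mapsto aX,$$
has a kernel $\mathfrak h$ of codimension $k$.

The map $\pi$ need not preserve brackets, but $\mathfrak h$ is a subalgebra. Indeed, for $u=\sum_i a_i\otimes X_i$ and $w=\sum_j b_j\otimes Y_j$ we have, as operators on $R$,
$$\pi([u,w])=\sum_{i,j}a_ib_j\,(X_i\circ Y_j-Y_j\circ X_i)=\sum_j b_j\,\pi(u)\circ Y_j-\sum_i a_i\,\pi(w)\circ X_i .$$
This vanishes when $\pi(u)=\pi(w)=0$.

Put $n=k$ in case (a) and $n=2k$ in case (b). If $X\in L^{(n)}$, then $1\otimes X\in\mathfrak g^{(n)}\subseteq\mathfrak h$ by the Lemma. Thus $X=\pi(1\otimes X)=0$. $\blacksquare$

For the remaining parts, note that the elements of $L$ are $F$-linear. So $FL$ is a Lie algebra over $F$, and its derived and lower central series are the $F$-spans of those of $L$. It also has the same rank and the same constants as $L$. We may therefore assume $L=FL$.

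**Part (c).** Choose $D_1,\dots,D_k\in L$ forming an $R$-basis of $RL$. An element of $R$ killed by every $D_i$ then lies in $F$. Let $C$ be the kernel of the $F$-linear map
$$\delta:L\to L^{\oplus k},\qquad X\mapsto([D_1,X],\dots,[D_k,X]).$$

Choose $Z_1,\dots,Z_m\in C$ forming an $R$-basis of $RC$, so that $m\le k$. Write any $Z\in C$ as $\sum_j a_jZ_j$ with $a_j\in R$. Then
$$0=[D_i,Z]=\sum_j D_i(a_j)Z_j\qquad(1\le i\le k).$$
So all $D_i(a_j)$ vanish, and all $a_j$ lie in $F$. Hence $\dim_F C\le k$.

Since $\delta$ maps $L^j$ into $(L^{j+1})^{\oplus k}$, we get
$$\dim_F L^j\le k+k\dim_F L^{j+1}.$$
Descending from $L^{c+1}=0$ gives $\dim_F L\le k+k^2+\dots+k^c$. $\blacksquare$

**Part (d).** The derived algebra of a finite-dimensional solvable Lie algebra over a field of characteristic zero is nilpotent [J, Chapter II, §7]. So $[L,L]$ is nilpotent, and its rank is at most $k$. By (a), $L^{(k+1)}=[L,L]^{(k)}=0$. $\blacksquare$

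## 4. The role of the characteristic

This section is not needed for the proof. We check that the usual triangular example (compare [MP, Example 1] and [MR]) attains the bound (b) over every field. The same example shows that (d) needs characteristic zero.

Let $R=K(x_1,\dots,x_k)$ with $k\ge1$, and let $\partial_i=\partial/\partial x_i$. Put $T=T_1\oplus\dots\oplus T_k$, where
$$T_i=\{(f+gx_i)\partial_i : f,g\in K[x_1,\dots,x_{i-1}]\}.$$
We have $[T_i,T_j]\subseteq T_j$ for $i\le j$, and $T_i^{(2)}=0$. So $T$ is a solvable Lie algebra, and its rank is $k$.

We claim that for $0\le j<k$,
$$x_{j+1}\cdots x_{i-1}\,x_i^{e}\,\partial_i\in T^{(2j)}\qquad(j<i\le k,\ e\in\{0,1\}),$$
where an empty product is $1$. This is clear for $j=0$. Assume it for some $j<k-1$. Write $x=x_{j+1}$ and $\partial=\partial_{j+1}$, and let $Y$ be one of the elements listed for $j+1$. Then $\partial$, $x\partial$ and $xY$ lie in $T^{(2j)}$, so
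$$Y=[\partial,xY]=\big[[\partial,x\partial],[x\partial,xY]\big]\in T^{(2j+2)}.$$
This proves the claim.

Taking $j=k-1$ gives $0\neq\partial_k=[\partial_k,x_k\partial_k]\in T^{(2k-1)}$. So $T$ has derived length exactly $2k$. In characteristic $p>0$, the field $F$ contains $K(x_1^p,\dots,x_k^p)$, so $\dim_F FT\le kp^k$. Thus the conclusion of (d) fails in every positive characteristic when $k\ge2$.

## 5. Comparison with earlier proofs, and credits

**The nilpotent case.** The proof of (a) in [MP] constructs a flag of ideals of ranks $0,1,\dots,k$ and an adapted basis. It then computes brackets in each layer, using the field of constants of the corresponding ideal. For (c), a second induction runs down this flag and applies a separate finiteness lemma for nilpotent modules to each layer. The proof above needs no such flag, adapted basis or intermediate fields of constants.

**The solvable case.** The proof of (b) in [MP] constructs another chain, alternating abelian ideals of maximal rank in successive quotients with their saturations $RJ\cap L$. It computes the dimension and centralizer of the top abelian factor, embeds a quotient in a matrix algebra, and applies Lie's theorem over an algebraic closure. The proof in [MR] also applies Lie's theorem, to matrix algebras over the fields of first integrals of the terms of the derived series. Here these steps are replaced by part (ii) of the Lemma, and one reduction serves both (a) and (b).

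That reduction uses neither the field of constants nor the Leibniz rule. So (a) and (b) hold, with the same proof, for any Lie algebra $L$ of $K$-linear operators on $R$ with $\dim_R RL=k$.

**Credits.** The subalgebra $\mathfrak h$ in Section 3 is the classical isotropy algebra, taken at the generic point. Makedonskyi [M] used subalgebras of $R\otimes L$ to study embeddings of finite-dimensional Lie algebras into derivation algebras. Part (i) of the Lemma and the decomposition $\mathfrak g=\mathfrak h+I$ are standard facts about maximal subalgebras. I have not found part (ii), or its proof by stabilizers of lines, in the literature. In (c), the bound on $C$ uses the computation that [MP, Lemma 3] applies to the centre, and the kernel count is akin to [MP, Lemma 6]. The simplification is to apply them directly to $L$, through the single map $\delta$.
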